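\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\sig}{sig}

\begin{document}

\title{Turaev genus one links through their Tait graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dasbach and Lowrance found a formula for the signature of a Turaev genus one knot, and proved that the Jones polynomial of an almost alternating or Turaev genus one link begins or ends with a coefficient $\pm1$. We give short proofs of both theorems using the signed Tait graph. The proofs need no classification of diagrams, no isotopy or mutation, and no formulas for the second coefficients of alternating links.
\end{abstract}

\maketitle

\section{Introduction}

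Many invariants of an alternating link can be read from an alternating diagram. Turaev \cite{Tur} showed that an arbitrary diagram $D$ becomes alternating on a closed orientable surface built from its all-$A$ and all-$B$ states; see also \cite{DFKLS}. Write $g_T(D)$ for the genus of that surface. The \emph{Turaev genus} of a link is the least value of $g_T(D)$ among its diagrams, and it vanishes exactly for alternating links. Dasbach and Lowrance \cite{DL18} extended two properties of alternating links to genus one, the first concerning the signature and the second the Jones polynomial. Our purpose is to simplify the proofs of their theorems.

Let $s_A(D)$ be the number of circles in the all-$A$ state of $D$, and let $c_+(D)$ be the number of positive crossings. Starting from the formula of Gordon and Litherland \cite{GL}, Traczyk \cite{Tra} showed that a link with a connected alternating diagram $D$ has signature $s_A(D)-c_+(D)-1$. In genus one there are two candidates, and the determinant chooses between them.

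\begin{theorem}[Dasbach, Lowrance]\label{thm:sig}
If a knot $K$ has a diagram $D$ with $g_T(D)=1$, then $\sigma(K)$ is the unique one of the two integers $s_A(D)-c_+(D)\pm1$ that is congruent to $\det K-1$ modulo $4$.
\end{theorem}

A diagram of a $2$-tangle $R$ is \emph{proper} if each of its faces meets at most one of the four arcs of the boundary circle. Its numerator $N(R)$ is formed by adding arcs on the north and south sides, and its denominator $D(R)$ by adding arcs on the east and west sides. A \emph{cycle of alternating tangles} is a connected diagram made from proper alternating tangles $R_1,\dots,R_{2k}$ by joining the eastern ends of $R_i$ to the western ends of $R_{i+1}$, with indices modulo $2k$, so that every joining strand is non-alternating. Armond and Lowrance \cite{AL} and Kim \cite{Kim} showed that each non-split link of Turaev genus one has such a diagram.

\begin{theorem}[Dasbach, Lowrance]\label{thm:tangles}
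Let the oriented link $L$ be given by a cycle of alternating tangles $R_1,\dots,R_{2k}$. Take $L_i=N(R_i)$ for all $i$, or $L_i=D(R_i)$ for all $i$, in such a way that the orientation of each $R_i$ extends to $L_i$. Then
\[
\sigma(L)=\eta+\sum_{i=1}^{2k}\sigma(L_i),
\]
where $\eta=\pm1$ if $\det L\neq0$, and $\eta=0$ if $\det L=0$.
\end{theorem}

The 2016 preprint of \cite{DL18} has $\pm1$ in all cases, but the exception for determinant zero is necessary; see Example \ref{ex:pretzel}. In \cite{DL18} both theorems are deduced from a signature inequality in \cite{DL11}, which rests on work of Murasugi \cite{Mur89} and Thistlethwaite \cite{Thi88}. We instead observe that in genus one the signs of all but one of the eigenvalues of the Goeritz form are evident.

Kauffman \cite{Kau87} showed that both extreme coefficients of the Jones polynomial of an alternating link are $\pm1$, and Lickorish and Thistlethwaite \cite{LT} did the same for adequate links. The hardest result of \cite{DL18} says that half of this property survives in genus one. It is used to prove that links have Turaev genus at least two, for instance recently in \cite{GKL}.

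\begin{theorem}[Dasbach, Lowrance]\label{thm:jones}
Suppose that a link $L$ has Turaev genus one, or has a diagram that is one crossing change away from being alternating. Then the leading coefficient or the trailing coefficient of its Jones polynomial $V_L(t)$ is $\pm1$.
\end{theorem}

The original proof passes to an almost alternating link by means of the classification and a mutation theorem from \cite{AL}. It then computes two coefficients with the formulas of Dasbach and Lin \cite{DLin}, and finds a crossing-reducing isotopy when both vanish. Lowrance and Spyropoulos \cite{LS} carried that computation one coefficient further. A second route appears in the extension to Khovanov homology by Dasbach and Lowrance \cite{DL20}. It combines Kim's theorem that inadequate links of Turaev genus one are almost alternating \cite{Kim}, which again depends on the classification, with a reduction to so-called $A$- or $B$-almost alternating diagrams.

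Our argument is closest to the second route and arrives at the same special diagrams, but two elementary facts replace the topology. First, in the Tait graph of a genus one diagram, all cycles containing edges of both signs change sign at the same vertices (Lemma \ref{lem:mixed}). This takes the place of the classification and of Kim's theorem. Second, the necessary reductions are cancellations of three terms at a time in the state sum (Lemma \ref{lem:cancel}). Where nothing cancels, a degree count suffices. Kauffman's state sum is the only theorem about the Jones polynomial that we use.

Section \ref{sec:turaev} expresses the genus of the Turaev surface in terms of the Tait graph. Theorems \ref{thm:sig} and \ref{thm:tangles} are proved in Section \ref{sec:sig}, and Theorem \ref{thm:jones} in Section \ref{sec:jones}. The last two sections are independent of each other.

\section{The Turaev surface}\label{sec:turaev}

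\subsection{The surface and its genus}
A \emph{state} of a diagram $D$ is a choice of the $A$- or $B$-resolution at each of its $c(D)$ crossings. Let $s_A(D)$ and $s_B(D)$ count the circles of the two constant states. These states are joined by a cobordism with one saddle for each crossing, and capping its boundary with disks gives the Turaev surface. For connected $D$, the Euler characteristic gives
\begin{equation}\label{eq:gT}
g_T(D)=\tfrac12\bigl(2+c(D)-s_A(D)-s_B(D)\bigr).
\end{equation}
For a disconnected diagram, $g_T(D)$ is the sum of the genera of the pieces.

\subsection{Tait graphs}
Shade a connected diagram $D$ in checkerboard fashion. Its \emph{Tait graph} $G=(V,E)$ has a vertex in each shaded region and an edge through each crossing. An edge $e$ has sign $\varepsilon(e)=+1$ if the $A$-resolution joins the shaded corners of its crossing, and sign $-1$ otherwise. This splits $E$ into $E_+$ and $E_-$. For a disconnected diagram we shade each piece separately and take the disjoint union of the graphs.

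The following facts are standard. Every signed plane graph comes from a diagram. Consecutive crossings on a strand give edges of the same sign exactly when the strand alternates between them. The graph $-G$ obtained by reversing all signs belongs to the mirror diagram. If $D$ is connected, the other shading gives the plane dual with all signs reversed, which we denote by $G^*$. The cycles of $G^*$ are the minimal nonempty cuts of $G$, where a \emph{cut} is the set of all edges between a set of vertices and its complement.

Put $n=|V|$, and for $S\subseteq E$ let $\kappa(S)$ be the number of components of $(V,S)$. Identify $S$ with the state that joins the shaded corners at precisely the crossings in $S$. The circles of this state bound a regular neighborhood of $(V,S)$, so by Euler's formula their number is
\begin{equation}\label{eq:circles}
2\kappa(S)+|S|-n.
\end{equation}
The all-$A$ state is $E_+$ and the all-$B$ state is $E_-$. Substituting in \eqref{eq:gT} shows that $g_T(D)$ equals
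\begin{equation}\label{eq:g}
g(G):=n+\kappa(E)-\kappa(E_+)-\kappa(E_-).
\end{equation}
Let $U(S)\subseteq\mathbb F_2^V$ be the span of the vectors $u+v$, for the edges $uv$ in $S$. It has dimension $n-\kappa(S)$, and $U(E)=U(E_+)+U(E_-)$. Hence
\begin{equation}\label{eq:dim}
g(G)=\dim\bigl(U(E_+)\cap U(E_-)\bigr).
\end{equation}
Thus $g(G)$ is the matroid connectivity of the partition $(E_+,E_-)$. This relation between genus and connectivity is known; see \cite{CHMMN} for a general version.

Call a cycle \emph{mixed} if it contains edges of both signs. A cycle \emph{changes sign} at a vertex if its two edges there have opposite signs.

\begin{lemma}\label{lem:mixed}
Let $G$ be a signed plane graph.
\begin{enumerate}
\item Deleting an edge, or contracting a non-loop edge, does not increase $g$.
\item If $g(G)=0$, then there are no mixed cycles. If $g(G)=1$, then all mixed cycles change sign at the same set of vertices.
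\end{enumerate}
\end{lemma}

\begin{proof}
(1) Deletion can only shrink the spaces in \eqref{eq:dim}. Contracting a positive non-loop edge lowers $n$ by one, preserves $\kappa(E)$ and $\kappa(E_+)$, and lowers $\kappa(E_-)$ by at most one, so \eqref{eq:g} does not increase. Negative edges are symmetric.

(2) Add the vectors $u+v$ over the positive edges of a mixed cycle, or over its negative edges. Either way, the result is the sum of the vertices at which the cycle changes sign. This sum is therefore a nonzero vector of $U(E_+)\cap U(E_-)$, a space with $2^{g(G)}-1$ nonzero vectors.
\end{proof}

\section{Signature}\label{sec:sig}

Let $D$ be a connected diagram of an oriented link $L$, with Tait graph $G$. The \emph{Goeritz form} is the quadratic form
\[
Q(f)=\sum_{e=uv\in E}\varepsilon(e)\bigl(f(u)-f(v)\bigr)^2
\]
on the $(n-1)$-dimensional space of real functions on $V$ modulo constants. We use the following classical theorem, with the convention that the positive trefoil has signature $-2$.

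\begin{theorem}[Gordon, Litherland \cite{GL}]
Let $\mu$ be the sum of $\varepsilon(e)$ over the crossings whose oriented resolution does not join the shaded corners. Then $\sigma(L)=\mu-\sig Q$. Moreover, $\det L=|\det Q|$ in an integral basis.
\end{theorem}

The oriented resolution is $A$ at a positive crossing and $B$ at a negative one. So $\mu$ is the number of positive edges at negative crossings, less the number of negative edges at positive crossings. Adding the number of positive edges at positive crossings to both counts gives $\mu=|E_+|-c_+(D)$, and thus
\begin{equation}\label{eq:GL}
\sigma(L)=|E_+|-c_+(D)-\sig Q.
\end{equation}

\begin{lemma}\label{lem:inertia}
If $g(G)=1$, then $\sig Q=\kappa(E_-)-\kappa(E_+)-\eta$, where $\eta=\pm1$ if $\det L\ne0$ and $\eta=0$ otherwise.
\end{lemma}

\begin{proof}
The functions that are constant on each component of $(V,E_-)$ give a subspace of dimension $\kappa(E_-)-1$. On it the negative terms of $Q$ vanish, and $Q$ is positive definite because $G$ is connected. Likewise $Q$ is negative definite on a subspace of dimension $\kappa(E_+)-1$. By \eqref{eq:g} these dimensions add up to $n-2$, so they account for the signs of all eigenvalues but one. Let $-\eta\in\{-1,0,1\}$ be the sign of the last eigenvalue. It is zero exactly when $\det Q=0$.
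\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sig}]
By \eqref{eq:g}, $\kappa(E_-)=n-\kappa(E_+)$. Hence \eqref{eq:GL}, Lemma \ref{lem:inertia} and \eqref{eq:circles} give
\[
\sigma(K)=|E_+|-c_+(D)+2\kappa(E_+)-n+\eta=s_A(D)-c_+(D)+\eta,
\]
and $\eta=\pm1$ since $\det K$ is odd. The congruence $\sigma(K)\equiv\det K-1\pmod 4$ holds for all knots and is due to Murasugi \cite{Mur65}. To recall why, let $M$ be a Seifert matrix. The symmetrized Alexander polynomial satisfies $\Delta_K(-1)\equiv\Delta_K(1)=1\pmod4$, while $\Delta_K(-1)=\det\bigl(i(M+M^T)\bigr)=(-1)^{\sigma(K)/2}\det K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tangles}]
Shade the regions $u$ and $v$ that lie north and south of all the tangles. Then $G$ is the union, along $u$ and $v$, of the Tait graphs $G_i$ of the diagrams $N(R_i)$. Identifying $u$ with $v$ in $G_i$ gives the Tait graph of $D(R_i)$. Each $G_i$ is connected, since $R_i$ is proper, and all its edges have one sign $\varepsilon_i$, which alternates with $i$.

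Let $G_i$ have $m_i+2$ vertices. Then $\kappa(E_\mp)=1+\sum_{\varepsilon_i=\pm1}m_i$, so $g(G)=1$ by \eqref{eq:g}. The Goeritz form $Q_i$ of $L_i$ is definite. Its signature is $\varepsilon_i(m_i+1)$ for numerators and $\varepsilon_im_i$ for denominators. As $\sum\varepsilon_i=0$, in both cases
\[
\sum_i\sig Q_i=\sum_i\varepsilon_im_i=\kappa(E_-)-\kappa(E_+)=\sig Q+\eta.
\]
The remaining terms of \eqref{eq:GL} are additive over the tangles, and the formula follows.
\end{proof}

\begin{example}\label{ex:pretzel}
The standard diagram of the pretzel link $P(3,3,-3,-3)$ is a cycle of two alternating tangles. Its determinant is $3^4\,|\frac13+\frac13-\frac13-\frac13|=0$, so the case $\eta=0$ does occur.
\end{example}

\section{Jones polynomial}\label{sec:jones}

We use the familiar expression of the Kauffman bracket as a Potts, or signed Tutte, polynomial of the Tait graph \cite{Thi87,Kau89}. Set
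\[
w_+=-1-x,\qquad w_-=-1-x^{-1},\qquad q=x+2+x^{-1},
\]
so that
\begin{equation}\label{eq:key}
w_+w_-=q\qquad\text{and}\qquad q+w_++w_-=0.
\end{equation}
Define
\[
Z(G)=\sum_{S\subseteq E}z(S),\qquad
z(S)=q^{\kappa(S)}\,w_+^{|S\cap E_+|}\,w_-^{|S\cap E_-|}.
\]
With $\delta=-A^2-A^{-2}$, Kauffman's state sum \cite{Kau87} and \eqref{eq:circles} give
\begin{align*}
\langle D\rangle
&=A^{|E_-|-|E_+|}\sum_{S\subseteq E}\delta^{2\kappa(S)+|S|-n-1}\prod_{e\in S}A^{2\varepsilon(e)}\\
&=A^{|E_-|-|E_+|}\,\delta^{-n-1}\,Z(G)\big|_{x=A^4}.
\end{align*}
Up to a sign and a power of $A$, this is $V_L(A^{-4})$.

Call a nonzero Laurent polynomial \emph{monic at the top} if its leading coefficient is $\pm1$, and \emph{monic at the bottom} if its trailing coefficient is $\pm1$. The polynomials $\delta$, $q$ and $w_\pm$ are monic at both ends, so multiplying by them affects neither property. In particular, $V_L$ is monic at some end if and only if $Z(G)$ is. Note also that $Z(-G)$ is obtained from $Z(G)$ by replacing $x$ with $x^{-1}$.

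Call an edge a \emph{shortcut} if its ends are joined by a path of edges of the opposite sign, and a \emph{bottleneck} if it lies on no cycle of edges of its own sign. Part (1) of the next lemma is the adequacy argument of \cite{LT}. Part (2) is a special case of \cite[Lemma 4.2]{DL18}, proved here by counting degrees.

\begin{lemma}\label{lem:top}
Let $G$ have no loops. Then $Z(G)$ is monic at the top in each of the following cases.
\begin{enumerate}
\item There is no positive bottleneck and no negative shortcut.
\item There is exactly one positive edge, and it lies on no cycle of length at most three.
\end{enumerate}
\end{lemma}

\begin{proof}
Each $z(S)$ is monic at the top, of degree $\kappa(S)+|S\cap E_+|$.

(1) This degree does not increase when a positive edge is removed from $S$ or a negative edge is added. Every $S\neq E_+$ is reached from $E_+$ by such steps, and by hypothesis the first step lowers the degree. So $z(E_+)$ alone has the top degree.

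(2) Let $e=uv$ be the positive edge. For $S\subseteq E_-$, the sum $z(S)+z(S\cup\{e\})$ equals
\[
\begin{cases}
-x\,z(S),\ \text{of degree }\kappa(S)+1,&\text{if $S$ connects $u$ to $v$},\\
-w_-\,z(S)/q,\ \text{of degree }\kappa(S)-1,&\text{otherwise}.
\end{cases}
\]
In the first case $S$ contains a path of length at least three, so $\kappa(S)\le n-3$. In the second case $\kappa(S)\le n-1$ unless $S$ is empty. So $S=\varnothing$ contributes a polynomial of degree $n-1$ that is monic at the top, and every other contribution has degree at most $n-2$.
\end{proof}

The identities in the next lemma are algebraic counterparts of the second Reidemeister move and of the untongue move \cite{Tsu}, each combined with flypes. The latter is the kind of isotopy used in \cite{DL18}. We write $G\setminus b$ for deletion and $G/c$ for contraction, and abbreviate $S\cup\{a,b\}$ to $Sab$, and so on.

\begin{lemma}\label{lem:cancel}
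Let $e$ be a positive edge of $G$.
\begin{enumerate}
\item If a negative edge $a$ is parallel to $e$, then $Z(G)=Z(G\setminus\{a,e\})$.
\item If $a,b,c$ are distinct negative edges such that $\{e,a,b\}$ is a triangle and $\{e,a,c\}$ is a cut, then $Z(G)=w_-\,Z\bigl((G\setminus b)/c\bigr)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:key}, three terms in the ratio $q:w_-:w_+$ have sum zero.

(1) If $S$ avoids $a$ and $e$, then $Sae$, $Sa$, $Se$ have the same components, so their terms are in this ratio. Only the terms $z(S)$ remain.

(2) Let $S$ avoid $a,b,c,e$. The terms of the three sets in each of the following rows are in the ratio $q:w_-:w_+$.
\[
\begin{array}{lll}
S&Sa&Se\\
Sb&Sbc&Sae\\
Sbae&Sba&Sbe\\
Sbcae\quad&Sbca\quad&Sbce
\end{array}
\]
Indeed, $S$ and $Sb$ avoid the cut, so adding one edge of the cut to either lowers $\kappa$ by one. This settles the first row. It also settles the second, because the triangle gives $z(Sae)=z(Sbe)$. In each of the last two rows the three sets have the same components, again because of the triangle. Of the sixteen ways to extend $S$, only $Sc$, $Sca$, $Sce$ and $Scae$ remain. Hence $Z(G)$ is the sum of the terms of the sets that contain $c$ and not $b$, and this sum is $w_-\,Z((G\setminus b)/c)$.
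\end{proof}

\begin{proposition}\label{prop:main}
If $G$ is a signed plane graph with $g(G)\le1$, then $Z(G)$ is monic at the top or at the bottom.
\end{proposition}

\begin{proof}
Suppose not. Call a counterexample \emph{minimal} if it has as few edges as possible and no isolated vertices; these only contribute factors $q$. Let $G$ be minimal. By Lemmas \ref{lem:mixed}(1) and \ref{lem:cancel}, a minimal counterexample contains neither configuration of Lemma \ref{lem:cancel}.

\smallskip
\emph{Step 1: $G$ is a block with $g(G)=1$.}
Recall that a block either is a single edge, or has no loops and has any two of its edges on a common cycle. The rank $n-\kappa(S)$ is additive over the blocks of a graph. Hence $g$ is additive and $q^{-n}Z$ is multiplicative over blocks.

If $H$ is a block with $g(H)=0$, then $Z(H)$ is monic at both ends. For a single edge, $Z(H)$ is $-qx^{\pm1}$ or $-qw_\mp$. Otherwise every edge lies on a cycle and no cycle is mixed, so there are no bottlenecks or shortcuts, and Lemma \ref{lem:top}(1) applies to both $H$ and $-H$. Therefore $G$ has exactly one block with $g=1$, and that block is a counterexample. By minimality it is all of $G$. By \eqref{eq:dim}, it has edges of both signs.

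The graphs $G^*$ and $-G$ belong to the same diagram as $G$ and to its mirror image, so they too are minimal counterexamples.

\smallskip
\emph{Step 2: we may assume that $G$ has exactly one positive edge.}
By Lemma \ref{lem:top}(1), $G$ has a shortcut or a bottleneck. A bottleneck lies in a minimal cut whose other edges have the opposite sign, so it is a shortcut of $G^*$. After dualizing and reversing signs as needed, we may thus assume that $G$ has a positive shortcut $e=uv$. It lies on a cycle that changes sign exactly at $u$ and $v$. By Lemma \ref{lem:mixed}(2), every mixed cycle consists of a positive path and a negative path from $u$ to $v$.

A negative shortcut would therefore be parallel to $e$, which minimality forbids. So, by Lemma \ref{lem:top}(1), some positive edge is a bottleneck. Now any positive edge $h\ne e$ shares a cycle with a negative edge, and hence lies on a positive path from $u$ to $v$. Adding $e$ to that path gives a positive cycle through both $h$ and $e$. If there were any such $h$, then no positive edge would be a bottleneck. Thus $E_+=\{e\}$.

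\smallskip
\emph{Step 3: the contradiction.}
No edge is parallel to $e$, so by Lemma \ref{lem:top}(2) the edge $e$ lies in a triangle. The same reasoning applies to $-G^*$, whose only positive edge is also $e$, and shows that $e$ lies in a three-edge cut of $G$. A cycle meets a cut in an even number of edges, so the triangle and the cut share exactly one edge besides $e$. This is the configuration of Lemma \ref{lem:cancel}(2), contrary to minimality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:jones}]
A link of Turaev genus one has a Tait graph with $g(G)=1$. A diagram one crossing change away from alternating can be shaded so that $|E_+|=1$, and then $g(G)\le1$ by \eqref{eq:dim}. In both cases Proposition \ref{prop:main} shows that $Z(G)$, and hence $V_L(t)$, is monic at some end.
\end{proof}

\end{document}
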